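\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\title{Short proofs of the Novik--Zheng lower bounds\\ for spheres without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng bounded the $g$-numbers of flag spheres from below by multiples of the independence number, and showed that flag normal $(d-1)$-pseudomanifolds satisfy $g_2\ge(\frac12-o(1))f_0$ as $d\to\infty$. They also proved $g_2\ge\frac25f_0-\frac65$ for $4$-spheres with no missing face of dimension greater than two. We give shorter proofs of these theorems, each in a stronger form. In particular, an elementary count of edges gives $g_2\ge\frac{d-11}{8}f_0$ for every flag $(d-1)$-pseudomanifold.
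\end{abstract}

\section{Introduction}

Throughout, $\Delta$ is a pure simplicial complex of dimension $d-1$. It is a \emph{pseudomanifold} if every $(d-2)$-face lies in exactly two facets and any two facets are joined by a chain of adjacent facets. A pseudomanifold is \emph{normal} if the links of its faces of dimension at most $d-3$ are connected. A \emph{sphere} is a $\mathbb Z/2\mathbb Z$-homology sphere. A \emph{missing face} is a minimal non-face, and $\Delta$ is \emph{flag} if all its missing faces have two vertices. The class $S(2,4)$ consists of the $4$-spheres whose missing faces have at most three vertices.

As usual $g_i=h_i-h_{i-1}$, so $g_2=f_1-df_0+\binom{d+1}2$. We write $\alpha$ for the independence number of the graph of $\Delta$, and $N[v]$ for the set consisting of $v$ and its neighbours. For a set $T$, the complex of its proper subsets is $\partial T$.

\paragraph{Previous results.}
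Gal's conjecture \cite{Gal} predicts $g_2\ge(d-3)(f_0-\frac{3d}2)$ for flag spheres. For $d=4,5$ this follows from the Davis--Okun theorem \cite{DO}. Nevo \cite{Nevo} conjectured that $g_2\ge f_0-6$ on $S(2,4)$. Chudnovsky and Nevo \cite{CN} proved $g_2\ge\alpha$ for flag spheres with $d\ge5$, and deduced $g_2\ge\frac{1-o(1)}{2d+1}f_0$. The best general bounds we know of are the following two main theorems of Novik and Zheng \cite[Theorems 5.1 and 4.7]{NZ}. We know of no proofs of them other than the original ones.

\begin{itemize}
\item[(NZ1)] A flag normal pseudomanifold with $d\ge5$ satisfies $g_2\ge(d-4)\alpha$ and
\begin{equation}\label{eq:NZ}
g_2\ \ge\ \frac{\sqrt{4d^2+12d-31}-(2d+1)}{4}\,f_0\ =\ \bigl(\tfrac12-o(1)\bigr)f_0 .
\end{equation}
A flag sphere satisfies $g_i\ge(d-2i)\alpha$ for $2\le i\le\frac{d-1}2$.
\item[(NZ2)] Every sphere in $S(2,4)$ satisfies $g_2\ge\frac25f_0-\frac65$.
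\end{itemize}

\paragraph{What is new.}
We prove the following three theorems.

\begin{theorem}\label{A}
Every flag pseudomanifold with $d\ge3$ satisfies $g_2\ge\frac{d-11}{8}f_0$.
\end{theorem}

For $d\ge15$ this is stronger than \eqref{eq:NZ}. Linear growth in $d$ is the right order, since the cross-polytope has $g_2=\frac{d-3}4f_0$. The proof counts edges in two ways and quotes no theorem.

\begin{theorem}\label{B}
Let $2\le i\le\frac{d-1}2$. Let $\Delta$ be a flag sphere or, if $i=2$, any flag normal pseudomanifold. Then
\[
g_i\ \ge\ \alpha\sum_{t=0}^{i-1}\binom{d-2i-1}{t}\ \ge\ (d-2i)\,\alpha .
\]
Consequently \textup{(NZ1)} holds for all $d\ge5$.
\end{theorem}

For fixed $i$, the coefficient of $\alpha$ now has order $d^{i-1}$ instead of $d$. The proof in \cite{NZ} constructs stresses along chains of faces. It uses a cone lemma with exact control of supports, a second induction that iterates this lemma, and the Murai--Nevo characterization of $g_i=0$. Our proof needs none of these. It rests on one rank inequality and Pascal's rule.

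\begin{theorem}\label{C}
Let $\Delta\in S(2,4)$. If $\Delta=\partial T*\Gamma$ for a $3$-set $T$ and a $2$-sphere $\Gamma$, then $g_2=f_0-6$ and $f_0\ge8$. Otherwise $g_2\ge\frac25f_0$. In both cases \textup{(NZ2)} holds.
\end{theorem}

Let $B$ be the set of vertices whose links have $g_2=1$. As in \cite{NZ}, the point is to show $g_2\ge|B|$. Novik and Zheng first reduce $\Delta$ by edge contractions and by cutting along $3$-spheres. They then prove in three lemmas that $B$ is an independent set in a reduced sphere, and apply the theorem of Chudnovsky and Nevo. We show directly that the stresses at the vertices of $B$ are linearly independent, whether or not these vertices are adjacent. There is no induction and no surgery.

We use no result of \cite{NZ}, and we do not discuss its further results (Theorems 5.3 and 5.4 and Section 6).

\section{Proof of Theorem \ref{A}}

Let $F$ be a facet. For $u\in F$, let $(F\setminus u)\cup u'$ be the other facet containing $F\setminus u$. Since $\Delta$ is flag, $u'$ is not adjacent to $u$, although it is adjacent to the rest of $F$. So the $d$ vertices $u'$ are distinct. Every vertex and every edge lies in a facet, so we get a well-known fact (cf.\ \cite{Ath}):
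\begin{quote}
Every vertex has degree at least $2d-2$, and any two adjacent vertices have at least $2d-4$ common neighbours.
\end{quote}

Fix $F$. There are $n=f_0-d$ vertices outside $F$ and $m=f_1-\binom d2$ edges not contained in $F$, and $g_2=m-dn$. Put $\kappa=\frac{d-3}2$. Call a vertex outside $F$ \emph{heavy} if its degree is at least $2d-2+\kappa$, and \emph{light} otherwise. Say $p$ vertices are heavy and $q$ are light, so $p+q=n$.

\emph{First count.} Each vertex of $F$ has at least $d-1$ neighbours outside $F$. Summing degrees gives
\begin{equation}\label{eq:heavy}
2m\ \ge\ (2d-2)n+\kappa p+d(d-1).
\end{equation}

\emph{Second count.} We grow a vertex set $W$, starting from $W=F$, and count the edges it gains. As long as $W$ is not the whole vertex set, some $v\notin W$ has at least $d-1$ neighbours in $W$. To find one, walk from $F$ through adjacent facets and stop at the first facet not contained in $W$.

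If $v$ is heavy, add $v$ alone. This gains at least $d-1$ edges.

If $v$ is light, add all of $X=N[v]\setminus W$. Each $x\in X$ has at least $2d-3$ neighbours in $N[v]$. As $v$ is light, $x$ is non-adjacent to at most $\kappa+1$ of the other vertices of $N[v]$. So $x$ has at least $d-2-\kappa$ neighbours in $W$. Writing $\deg_Ux$ for the number of neighbours of $x$ in $U$, twice the number of edges gained is
\[
\sum_{x\in X}\bigl(\deg_{W\cup X}x+\deg_Wx\bigr)\ \ge\ (3d-5-\kappa)|X|\ =\ (2d-2+\kappa)|X|.
\]
Every light vertex enters $W$ in a step of this second kind. Hence
\begin{equation}\label{eq:light}
2m\ \ge\ (2d-2)n+\kappa q.
\end{equation}

Adding \eqref{eq:heavy} and \eqref{eq:light} gives $4g_2\ge(\kappa-4)n+d(d-1)$. Therefore
\[
g_2\ \ge\ \frac{d-11}{8}(f_0-d)+\frac{d(d-1)}4\ \ge\ \frac{d-11}8f_0 .
\]
This proves Theorem \ref{A}.\qed

\section{Quoted facts}

Let $\R[\Delta]$ be the polynomial ring with a variable $x_v$ for each vertex $v$, modulo the monomials $x_\sigma=\prod_{v\in\sigma}x_v$ of the non-faces $\sigma$. A family of linear forms is \emph{generic} if all their coefficients together are algebraically independent over $\Q$. For generic $\theta_0,\dots,\theta_d$ put
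\[
A=A(\Delta)=\R[\Delta]/(\theta_0,\dots,\theta_d).
\]
Theorems \ref{B} and \ref{C} use the following facts. The first three are also used in \cite{NZ}, and the fourth is a textbook property of face rings.

\begin{itemize}
\item[(F1)] We have $\dim A_i=g_i$ if $\Delta$ is a sphere and $i\le d/2$ (the $g$-theorem \cite{Adi,PP}; see \cite[Theorem 1.3]{KX}). The same holds if $\Delta$ is a normal pseudomanifold, $d\ge4$ and $i=2$ (generic rigidity \cite{Kalai,Fog}, in the algebraic form of \cite{Lee}). These results are usually stated with $\theta_0=\sum_vx_v$, which we can arrange by rescaling the variables.
\item[(F2)] A normal $3$-pseudomanifold whose missing faces have at most three vertices is not a stacked sphere, so it has $g_2\ge1$ \cite{Kalai,Tay}. If it is a sphere with $g_2=1$, then it equals $\partial T*C$ for a $3$-set $T$ and a cycle $C$ \cite{NN}.
\item[(F3)] If $uv$ is an edge of a sphere with $d\ge4$, and $\lk u\cap\lk v=\lk uv$, then contracting $uv$ gives a sphere of the same dimension \cite[Proposition 2.3]{NN}.
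\item[(F4)] Let $\Gamma$ be a $2$-sphere, and let $\eta_1,\eta_2,\eta_3$ be linear forms whose coefficient matrix has no zero $3\times3$ minor. Then $\R[\Gamma]/(\eta_1,\eta_2,\eta_3)$ is one-dimensional in degree $3$, and $x_\tau\ne0$ in this ring for every triangle $\tau$ of $\Gamma$ \cite{Lee,Stanley}.
\end{itemize}

\section{Proof of Theorem \ref{B}}

Fix $i$, take generic forms $\theta_0,\dots,\theta_d,\ell_1,\dots,\ell_i$, and put
\[
r_j(\Delta)=\dim\bigl(\ell_1\cdots\ell_j\,A_{i-j}\bigr)\quad(0\le j\le i),\qquad r_{i+1}(\Delta)=0 .
\]
These numbers do not depend on the generic choice, and $\dim A_i=r_0\ge r_1\ge\dots\ge r_i$. If $A_i\neq0$, then some product of $i$ linear forms is nonzero. So the generic product is nonzero, and $r_i=1$.

\begin{lemma}
If $I$ is an independent set of vertices, $u\in I$ and $0\le j\le i$, then
\[
r_j(\Delta)\ \ge\ r_j(\lk u)+\sum_{w\in I\setminus u}r_{j+1}(\lk w).
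\]
\end{lemma}

\begin{proof}
We use the usual restriction to the link of a vertex $v$. Set $x_z=0$ for $z\notin N[v]$, and solve $\theta_0=\sum a_zx_z=0$ for $x_v$. This substitution acts by
\[
x_v\mapsto-\sum_{z\in\lk v}\frac{a_z}{a_v}x_z,\qquad
\sum_zb_zx_z\mapsto\sum_{z\in\lk v}\Bigl(b_z-\frac{b_v}{a_v}a_z\Bigr)x_z .
\]
The new coefficients come from the old ones by an invertible linear change over the field generated by the coefficients at $v$. So the images of $x_v,\theta_1,\dots,\theta_d,\ell_1,\dots,\ell_i$ are again generic. We obtain a surjection $\pi_v\colon A\to A(\lk v)$, where $A(\lk v)$ is formed with the images of $\theta_1,\dots,\theta_d$.

The space $M=\ell_1\cdots\ell_jA_{i-j}$ has $\dim\pi_u(M)=r_j(\lk u)$. For $w\in I\setminus u$, its subspace $M_w=x_w\ell_1\cdots\ell_jA_{i-j-1}$ has $\dim\pi_w(M_w)=r_{j+1}(\lk w)$. Since $I$ is independent, $\pi_v(M_w)=0$ for all $v\in I\setminus w$. So the image of $M\cap\ker\pi_u$ under $(\pi_w)_{w\in I\setminus u}$ contains $\bigoplus_w\pi_w(M_w)$, and the inequality follows.
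\end{proof}

Put $\beta(m,s)=\sum_{t=0}^s\binom mt$, with $\beta(m,-1)=0$. Let $\Delta$ be a flag sphere, or a flag normal pseudomanifold if $i=2$. Both classes are closed under taking links. We claim that for $d\ge2i$,
\begin{equation}\label{eq:pascal}
r_j(\Delta)\ \ge\ \beta(d-2i,\,i-j)\qquad(0\le j\le i).
\end{equation}

For $d=2i$ the claim amounts to $g_i\ge1$, which for $i=2$ is (F2). For $i>2$, contract any edge $uv$. By flagness (F3) applies, so the result $\Delta'$ is a sphere. Counting faces gives $h_k(\Delta)=h_k(\Delta')+h_{k-1}(\lk uv)$ for all $k$. Hence $g_i(\Delta)=g_i(\Delta')+g_{i-1}(\lk uv)\ge1$, by (F1) and induction on $i$.

For $d>2i$, apply the lemma to two non-adjacent vertices. Induction on $d$ and Pascal's rule give
\[
r_j(\Delta)\ \ge\ \beta(d-2i-1,\,i-j)+\beta(d-2i-1,\,i-j-1)\ =\ \beta(d-2i,\,i-j).
\]
This proves \eqref{eq:pascal}. Now apply the lemma with $j=0$ to a maximum independent set $I$:
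\[
g_i=r_0(\Delta)\ \ge\ \sum_{w\in I}r_1(\lk w)\ \ge\ \alpha\,\beta(d-2i-1,\,i-1)\ \ge\ (d-2i)\alpha .
\]

Finally, \eqref{eq:NZ} follows as in \cite{CN,NZ}. Put $t=g_2/f_0\ge0$. The average degree is at most $2d+2t$, so Tur\'an's theorem gives $\alpha\ge f_0/(2d+2t+1)$. Hence $t(2t+2d+1)\ge d-4$, and solving for $t$ gives \eqref{eq:NZ}.\qed

\medskip
The use of independent sets is due to \cite{CN}, and the use of non-adjacent pairs in successive links is due to \cite{NZ}.

\section{Proof of Theorem \ref{C}}

Suppose $\Delta=\partial T*\Gamma$. Then $\Gamma$ is not the boundary of a tetrahedron, so $f_0\ge8$. Euler's formula for $\Gamma$ gives $f_1=6f_0-21$. Thus $g_2=f_0-6\ge\frac25f_0-\frac65$.

From now on $\Delta$ is not such a join. It then contains no such join, since a $4$-sphere cannot properly contain another.

If $\sigma$ is a missing face of $\lk v$, then $\sigma$ or $\sigma\cup v$ is a missing face of $\Delta$. So (F2) applies to all vertex links. Let $B=\{v:g_2(\lk v)=1\}$, and for $v\in B$ write $\lk v=\partial T_v*C_v$. Here $T_v\notin\Delta$, since otherwise $T_v\cup v$ would be a missing face.

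The Dehn--Sommerville relation $f_2=4f_1-10f_0+20$ gives McMullen's formula
\[
4g_2=3f_2-8f_1+10f_0=\sum_vg_2(\lk v),
\]
and so $4g_2\ge2f_0-|B|$. It therefore suffices to prove $g_2\ge|B|$. By (F1), it is enough to find $|B|$ linearly independent functionals on $A_2$. (Such functionals are the classical stresses.)

\paragraph{Step 1.} \emph{For each connected component $K$ of the graph induced on $B$, there is a $3$-set $T\notin\Delta$ such that the link of every $u\in K$ is the join of $\partial T$ and a cycle.}

Suppose $v,w\in B$ and $T_v=\{w,a,b\}$. Then $a$ and $b$ are non-adjacent in $\lk w$, so they lie on $C_w$ and $|C_w|\ge4$.

We claim that $|C_v|=3$. In $\lk w$, the vertices $a$ and $b$ have at most five common neighbours, and five only if $|C_w|=4$. Among these are $v$ and all vertices of $C_v$. So if $|C_v|\ge4$, then $\lk w=\partial\{a,b\}*\Gamma$ for a $2$-sphere $\Gamma$ with vertex set $v\cup V(C_v)$. Consider a face of $\partial T_v*\Gamma$ with at most three vertices. It lies in the star of $v$ if it contains both $a$ and $b$, and in the star of $w$ otherwise. Missing faces of $\Delta$ have at most three vertices, so $\partial T_v*\Gamma\subseteq\Delta$. This contradiction proves the claim.

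Thus if $T_v$ contains some $w\in B$, then $|C_v|=3$ and $|C_w|\ge4$. The same statement applied to $w$ shows that $T_w\cap B=\emptyset$. So $K$ contains a vertex $v$ for which $T:=T_v$ is disjoint from $B$.

Now suppose $u\in K$ has $\lk u=\partial T*C$, and let $u'\in K$ be a neighbour of $u$. Then $u'\in C$, so $T$ is a missing face of $\lk u'=\partial T_{u'}*C_{u'}$. Hence $\partial T$ is one of these two factors, and the other is a cycle. As $K$ is connected, Step 1 follows.

\paragraph{Step 2.} \emph{A functional $\lambda_u$ on $A_2$ for each $u\in B$.}

Fix $K$ and $T$ as in Step 1, and let $\Gamma$ be the link of an edge of $\partial T$. It is a $2$-sphere that contains $K$ and is disjoint from $T$, and
\begin{equation}\label{eq:link}
\lk_\Delta u=\partial T*\lk_\Gamma u\qquad(u\in K).
\end{equation}
Set $x_z=0$ for $z\notin T\cup V(\Gamma)$, and solve $\theta_0=\theta_1=\theta_2=0$ for the three variables indexed by $T$. This turns $\theta_3,\theta_4,\theta_5$ into linear forms $\eta_1,\eta_2,\eta_3$ on $V(\Gamma)$. Up to nonzero factors, their $3\times3$ minors are $6\times6$ minors of the $\theta$'s, so (F4) applies. The substitution is a ring map $\varphi$ from the polynomial ring to $H=\R[\Gamma]/(\eta_1,\eta_2,\eta_3)$, and it kills every $\theta_k$.

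For $u\in K$ and a quadratic form $f$, put
\[
\lambda_u(f)=x_u\,\varphi(f)\ \in\ H_3\cong\R .
\]
Then $\lambda_u(x_zx_{z'})=0$ whenever $z\notin N[u]$, because $x_u\varphi(x_z)=0$. It also vanishes when $zz'$ is a non-edge of $\Delta$ inside $N[u]$, because by \eqref{eq:link} such a pair avoids $T$ and is a non-edge of $\Gamma$. So $\lambda_u$ is well defined on $A_2$.

\paragraph{Step 3.} \emph{The functionals $\lambda_u$, $u\in B$, are linearly independent.}

The idea comes from Maxwell's correspondence between stresses and liftings \cite{Maxwell}: a piecewise linear function with no creases is linear.

Suppose $\sum_{u\in B}c_u\lambda_u=0$. Fix a component $K$, with $T$, $\Gamma$ and $H$ as in Step 2. Put $y=\sum_{u\in K}c_ux_u$, and let $\mathcal R$ be the set of triangles of $\Gamma$ that meet $K$. For $\tau\in\mathcal R$, let $\eta_\tau$ be the unique combination of $\eta_1,\eta_2,\eta_3$ that has the same coefficients as $y$ at the three vertices of $\tau$.

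Let $\tau,\tau'\in\mathcal R$ share an edge $vz$ with $v\in K$. Evaluate the relation at $x_vx_z$. No vertex of $B\setminus K$ is adjacent to $v$, so we get $yx_vx_z=0$ in $H$. Therefore
\[
0=(y-\eta_\tau)\,x_vx_z=c\,x_{\tau'}\quad\text{in }H,
\]
where $c$ is the coefficient of $y-\eta_\tau$ at the third vertex of $\tau'$. By (F4) we have $c=0$, so $\eta_\tau=\eta_{\tau'}$.

By \eqref{eq:link}, $K$ is connected in $\Gamma$, so steps of this kind connect all of $\mathcal R$. Hence a single combination $\eta$ has the same coefficients as $y$ at all vertices of $\mathcal R$.

By \eqref{eq:link} again, $\Delta$ contains the join of $\partial T$ with each triangle of $\mathcal R$. Since $\partial T*\Gamma\not\subseteq\Delta$, the set $\mathcal R$ omits some triangle of $\Gamma$. So the boundary of $\mathcal R$ modulo $2$ is a nonzero $1$-cycle. It has at least three vertices, and none of them lies in $K$. The coefficients of $\eta$ vanish at these vertices, so $\eta=0$. Hence $c_u=0$ for all $u\in K$.

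\medskip
Thus $g_2\ge|B|$. Adding $4g_2\ge2f_0-|B|$ gives $5g_2\ge2f_0$.\qed

\end{document}
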